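\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SH}{\textsc{Shadow}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Logarithmic Speed for Flow Time Norms and General Costs\\ on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much speed augmentation is needed online when the cost of a job
grows steeply with its flow time.
If each job has its own cost function, of growth degree at most $k$, we give
an $O(\log k)$-speed $2$-competitive algorithm for unrelated machines.
The best previous speed was linear in $k$, even on one machine.
For arbitrary positive nondecreasing costs on $n$ jobs, speed $O(\log n)$ suffices.
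We show that both speeds are optimal up to constant factors.
For the $\ell_k$-norm of weighted flow time on unrelated machines, we show that the
optimal competitive ratio at any large enough constant speed $s$ is $k^{\Theta(1/s)}$.
The best previous upper bound was linear in $k$.
\end{abstract}

\section{Introduction}

A scheduler that minimizes total flow time may keep a few jobs waiting for very long.
The usual remedy is to make long waits disproportionately expensive, for example by
minimizing the $\ell_k$-norm of the flow times. More generally, each job $j$ may bring
its own nondecreasing function $g_j$, and the objective is $\sum_j g_j(F_j)$, where
$F_j$ is the flow time of $j$. This lets interactive requests, jobs with soft deadlines
and background jobs share one system. We say that the costs have \emph{degree} $k$ if
doubling a flow time multiplies its cost by at most $2^k$.
Subsection~\ref{subsec:def} gives the precise model.

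Online algorithms for these objectives need faster machines than the optimum
that they are compared with. The known guarantees deteriorate at least linearly with the degree.
For the $\ell_k$-norm on unrelated machines, the best competitive ratio at constant speed
has been $O(k)$ since the work of Im and Moseley~\cite{IM11} and of Anand, Garg and
Kumar~\cite{AGK12}. For job-dependent costs, the algorithm of Etesami~\cite{Ete22}
uses speed linear in $k$ to reach a constant ratio on a single machine.
The question we settle is whether this linear dependence is necessary.
It is not: the right speed is $\Theta(\log k)$ for both problems.

In section~\ref{sec:upper} we give a deterministic algorithm for unrelated machines
that is $O(\log k)$-speed $2$-competitive for all job-dependent costs of degree $k$.
The costs need not be convex or continuous. The algorithm never migrates a job, although
the optimum may. For the $\ell_k$-norm of weighted flow time it is $1$-competitive with
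speed $O(\log k)$, and $k^{O(1/s)}$-competitive with any speed $s$ above an absolute
constant. A simplified version is $O(\log n)$-speed $2$-competitive on $n$ jobs, with no
assumption on how fast the costs grow.

In section~\ref{sec:lower} we prove matching lower bounds, which hold for randomized algorithms.
For the $\ell_k$-norm on unrelated machines, the ratio at any fixed speed $s$ is
$\Omega(k^{1/\floor{s}})$, and a constant ratio requires speed $\Omega(\log k)$.
For job-dependent costs, speeds $\Omega(\log k)$ and $\Omega(\log n)$ are required
already on one machine.

The reason for the logarithm is the following. Suppose that machines post prices, and
that a price doubles whenever an interval of time receives too much work. For costs of degree
$k$, a range of $O(k)$ price levels is relevant to a job. If each level could fill the machine
once, we would need speed proportional to $k$. Our algorithm keeps a price in force, after
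an overloaded interval ends, for as long again as the interval lasted. Then, apart from a
constant load, the two halves of any interval use \emph{disjoint} sets of price levels.
A set of $O(k)$ levels can be halved only $O(\log k)$ times, and this bounds the load.

\subsection{Related results}

We begin with flow time norms. Speed augmentation is due to Kalyanasundaram and
Pruhs~\cite{KP00}. With speed $1+\epsilon$, the $\ell_k$-norm of flow time admits ratios
independent of $k$ on one machine~\cite{BP10} and on identical machines~\cite{CGKK04}.
On unrelated machines no bounded ratio is possible at speed $1$, even for
$k=1$~\cite{GK07}. \cite{CGKM09} gave a $(1+\epsilon)$-speed algorithm with constant ratio
for weighted flow time on unrelated machines. For the weighted $\ell_k$-norm at that speed,
\cite{IM11} proved the ratio $O(k/\epsilon^{2+2/k})$ with a potential function, and
\cite{AGK12} proved $O(k/\epsilon^{2+1/k})$ by dual fitting; see also~\cite{Tha13}.
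These algorithms assign each job to a machine on arrival, and for such algorithms
a linear dependence on $k$ is unavoidable (see~\cite{IM11,AGK12}).
Our algorithm delays the assignment.

\cite{ABFGK17} proved that maximum weighted flow time on unrelated machines has no
constant ratio at any constant speed, even with delayed assignment.
Our first lower bound uses their idea of recursively hiding the machine that the optimum keeps
free; what we add is the dependence of the exponent of $k$ on the speed.
Their bound is stated as $\Omega(\log m)$ for $m$ machines. We point out that
Corollary~\ref{cor:norm} with $k=\ceil{\log_2 n}$ gives the ratio $O((\log n)^{O(1/s)})$ for their
objective when $n$ is known. So at large constant speeds a bound of $\Omega(\log m)$ can hold
only if $n$ is superpolynomial in $m$. None of our proofs relies on their theorem.

We now turn to general costs. \cite{BP14} studied job-dependent costs offline.
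For online scheduling on one machine, \cite{IMP14} showed that Highest Density First is
$(2+\epsilon)$-speed $O(1)$-competitive when all costs are multiples of one function.
They also showed that constant speed does not give a constant ratio for arbitrary
job-dependent costs. Our second lower bound is a quantitative version of that result, and its
nested intervals come from the lower bound of \cite{Chr03} for overloaded deadline scheduling.
\cite{ALT19} gave a $(1+\epsilon)$-speed $O(1/\epsilon^2)$-competitive algorithm for concave
job-dependent costs.

The closest upper bounds for general costs are in~\cite{Ete22}. They concern smooth costs with
$g_j(0)=0$ and curvature $K=1+\sup_{j,x} xg_j''(x)/g_j'(x)$. Such costs have degree at most
$\ceil{K}$, and $K=k$ for $x^k$. On one machine, \cite{Ete22} obtains the ratio
$2(1+\epsilon)/\epsilon$ with speed $2K(1+\epsilon)$. On unrelated machines the costs must be
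convex, and the speed and the ratio are both multiplied by a second parameter, which is
exponential in $k$ for $x^k$. That result also lets the cost function depend on the machine,
which ours does not.

We use several standard tools. Our auction is deferred acceptance with increasing offers, in
the style of~\cite{KC82}. We compare with the optimum by putting prices on machine time, as in the
dual fitting of~\cite{AGK12}. Measuring an interval by the work whose windows it contains is
familiar from speed scaling~\cite{YDS95,BKP07}. The covering argument in
Lemma~\ref{lem:price} is the one behind the Hardy--Littlewood maximal inequality.

\subsection{Problem Definition and Notation}
\label{subsec:def}

An instance has $m$ machines and $n$ jobs. Job $j$ has a release time $r_j\ge 0$, a size
$p_{ij}\in(0,\infty]$ on each machine $i$, finite for at least one $i$, and a nondecreasing cost
function $g_j:(0,\infty)\to(0,\infty)$. An online algorithm learns all of these at time $r_j$.
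At any time a machine runs at most one job, and a job runs on at most one machine.
Running $j$ on machine $i$ at speed $s$ for time $x$ performs $sx$ units of work, and completes a
fraction $sx/p_{ij}$ of $j$. Preemption and migration are allowed.

The flow time $F_j$ is the completion time of $j$ minus $r_j$. The cost of a schedule is
$\sum_j g_j(F_j)$, and $\OPT$ is the infimum of this cost over schedules of speed $1$.
For an integer $k\ge1$, the costs have \emph{degree $k$} if
\[
 g_j(2x)\le 2^k g_j(x)\qquad\text{for all $j$ and all $x>0$.}
\]
The algorithm knows $k$. The \emph{$\ell_k$-norm of weighted flow time} is
$(\sum_j w_jF_j^k)^{1/k}$, for weights $w_j>0$. For either objective, an algorithm is
\emph{$s$-speed $c$-competitive} if its objective value at speed $s$ is always at most $c$ times
the optimal value at speed $1$. For randomized algorithms we take the expected value on an
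instance that is fixed in advance. Asymptotic statements assume $k,n\ge2$.
We write $|J|$ for the length of an interval $J$.

\section{An $O(\log k)$-speed $2$-competitive Algorithm}
\label{sec:upper}

Our algorithm has a parameter $B\ge2$, a power of two, which trades speed against delay.
We make no effort to optimize constants, and set
\begin{gather*}
 C=768,\qquad A=2C+40,\qquad f(x)=2A\log_B(1+Bx),\\
 \eta=\frac{1}{16B^k},\qquad D=\eta^{-3},\qquad L=\log_2D=3k\log_2B+12,\qquad \sigma=f(L).
\end{gather*}

A \emph{cell} is an interval $[xB^\ell,(x+1)B^\ell)$, where $x\ge0$ and $\ell$ are integers.
Any two cells are nested or disjoint, and each cell splits into $B$ children.

A job $j$ makes a sequence of \emph{attempts}, each at some cell, until one succeeds.
Let $a$ be an attempt of $j$ at the cell $Q$. Its \emph{value} and its \emph{previous value} are
\[
 \pi_a=g_j(20|Q|)\qquad\text{and}\qquad \pi_a^-=g_j(20|Q|/B).
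\]
An \emph{offer} of $a$ is a pair $(i,b)$, where $i$ is a machine and the \emph{bid} $b$ is an
integer power of two, such that
\[
 p_{ij}\le 40|Q|\qquad\text{and}\qquad \pi_a^-/16\le b\,p_{ij}\le\pi_a .
\]
The offer has \emph{size} $p_{ij}$ and \emph{payment} $b\,p_{ij}$. An attempt has finitely many
offers. If one of them is accepted, we say that $a$ is \emph{placed} on that machine, and we write
$b_a$ and $p_a$ for the bid and size. The \emph{class} of a placed attempt is the integer $q$ with
$D^q\le b_a<D^{q+1}$. Each class contains $L$ possible bids.

A nonempty interval $J=[u,v)$, not necessarily a cell, is \emph{$b$-overloaded} on machine $i$ if
the attempts placed on $i$, with cells contained in $J$ and with bids at least $b$, have total size
at least $C|J|$. The \emph{shadow} of $J$ is $[v,v+|J|)$.

\begin{quote}
{\bf Algorithm $\SH(B)$.} All ties are broken in a fixed order.

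\emph{Attempts.} Let $x$ be the largest integer power of $B$ with $40x<\min_i p_{ij}$. The first
attempt of $j$ is at the earliest cell of length $x$ that starts at or after $r_j$. If an attempt
at $Q$ does not succeed, the next is at the earliest cell of length $B|Q|$ that starts at or
after the end of $Q$.

\emph{Auction.} At the start of a cell $Q$, the attempts at $Q$ take part in an auction. While some
attempt has no offer on hold and has an untried offer, it makes an untried offer $(i,b)$ of least
payment. If $Q$ lies in the shadow of an interval that is $b$-overloaded on $i$, the offer is
refused. Otherwise machine $i$ holds it. The machine sorts the offers that it holds in this auction
by decreasing bid, and refuses the last one for as long as the others have total size at least
$C|Q|$. The offers on hold when the auction ends are accepted.

\emph{Test.} Each machine simulates two processors of speed $2\sigma$, one for its attempts of even
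class and one for those of odd class. A placed attempt $a$ asks for $p_a$ units of simulated work,
and is available only during its cell. Each processor runs an available unfinished attempt of
highest class, and among these one with a shortest cell. An attempt \emph{succeeds} if it is
finished by the end of its cell. A placed attempt that does not succeed is \emph{cancelled}.

\emph{Execution.} If an attempt of $j$ at $Q$ succeeds on machine $i$, then $j$ is sent to $i$ at the
end of $Q$, with a deadline $|Q|$ time units later. Each real machine has speed $8\sigma$ and runs
Earliest Deadline First.
\end{quote}

An interval whose shadow contains $Q$ has ended by the start of $Q$, so the algorithm is online.
Only the last step does real work, so each job runs on a single machine. The first attempt
of a job has no offers and never succeeds.

\begin{theorem}\label{thm:main}
If the costs have degree $k$, then $\SH(B)$ has speed $8\sigma\le16A(5+\log_Bk)$, and its flow
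times satisfy
\[
 \sum_j g_j(4F_j/B)\le 2\,\OPT .
\]
In particular, $\SH(2)$ is $O(\log k)$-speed $2$-competitive.
\end{theorem}

The bound on the speed follows from $1+BL\le8kB^2$. To bound the cost, we first show that each
class puts little load on a machine. We deduce that the cancelled attempts have little value, and we
check that the execution step meets its deadlines. We then charge the refused offers to the optimum.

We record two facts. An attempt, together with the wait before it, takes at most twice the
length of its cell, and the lengths grow by the factor $B\ge2$. So every attempt of $j$ at a cell $Q$ satisfies
\begin{equation}\label{eq:time}
 Q\subseteq[r_j,\ r_j+4|Q|].
\end{equation}
Also, the degree bound gives $\pi_a\le B^k\pi_a^-$. So every placed attempt satisfies
\begin{equation}\label{eq:range}
 \eta\,\pi_a\le b_ap_a\le\pi_a .
\end{equation}

\begin{lemma}\label{lem:auction}
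The auction at a cell $Q$ places total size at most $(C+40)|Q|$ on each machine. If it refuses an
offer $(i,b)$, then there is an interval $J$ that is $b$-overloaded on $i$ such that $Q=J$ or $Q$ lies
in the shadow of $J$.
\end{lemma}

\begin{proof}
The offers accepted by a machine, other than the last, have total size less than $C|Q|$. The last has
size at most $40|Q|$.

The second claim is immediate if the offer is refused because of a shadow. Otherwise, just after the
refusal, machine $i$ holds offers of total size at least $C|Q|$ with bids at least $b$. This stays true.
A later refusal of a bid below $b$ does not affect it. After a later refusal of a bid $b'\ge b$, the
remaining offers have total size at least $C|Q|$ and bids at least $b'$. Hence $Q$ is $b$-overloaded on $i$.
\end{proof}

\begin{lemma}\label{lem:finite}
Every job has a successful attempt. Hence there are finitely many attempts.
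\end{lemma}

\begin{proof}
Fix the instance. A job has at most one attempt for each cell length. So the placed attempts with
cells of length at most $x$ have total size $O(\log x)$ as $x\to\infty$, with a constant that depends on
the instance. In particular, no sufficiently long interval is overloaded.

Consider an attempt at a sufficiently long cell $Q$. It has an offer, and by Lemma~\ref{lem:auction}
no offer at $Q$ is refused, so it is placed. The cells of one job are disjoint, so at most $n$ attempts
have cells that strictly contain $Q$. The total simulated work available during $Q$ is therefore
$O(\log|Q|)$, which is less than $2\sigma|Q|$. So the attempt succeeds.
\end{proof}

The next lemma is the source of the logarithm. Fix a machine $i$. For a cell $I$ and a finite set $S$ of
bids, let $V(I,S)$ be the total size of the attempts placed on $i$ with cells contained in $I$ and bids in $S$.

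\begin{lemma}\label{lem:load}
For every cell $I$ and every finite set $S$ of bids, $V(I,S)\le f(|S|)\cdot|I|$.
\end{lemma}

\begin{proof}
The function $f$ is increasing and concave, and $f(0)=0$. For $x\ge1$,
\begin{equation}\label{eq:f}
 f(x)-f(x/B)=2A\log_B\frac{1+Bx}{1+x}\ \ge\ 2A\log_B\frac{1+B}{2}\ \ge\ A,
\end{equation}
because $(1+B)/2\ge\sqrt B$.

We use induction on the length of $I$. If $I$ is shorter than the cell of every attempt, or if $S$ is
empty, then $V(I,S)=0$. Otherwise let $I_1,\dots,I_B$ be the children of $I$ from left to right.

We go through the children with an initially empty pool of divisible work. In step $c$ we add the work
counted in $V(I_c,S)$, labelled with its bid and with $c$. We then remove $C|I|/B$ units of work from the
pool, highest bids first, or everything if the pool holds less. Let $S_c\subseteq S$ be the set of bids $b$
such that some work labelled $(b,c)$ remains after step $B$.

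We claim that $S_1,\dots,S_B$ are pairwise disjoint. Let $b\in S_c$ and $c<c'$. After step $c'-1$, the pool
contains work with bid at least $b$. Let $e$ be the least index such that this holds after each of the
steps $e,\dots,c'-1$. The pool contained no such work before step $e$, and each of these steps removed
exactly $C|I|/B$ units of such work. All of that work was added in steps $e,\dots,c'-1$. Hence
$I_e\cup\dots\cup I_{c'-1}$ is $b$-overloaded on $i$. Its shadow contains $I_{c'}$, so every offer $(i,b)$
made at a cell contained in $I_{c'}$ is refused. Thus $b\notin S_{c'}$, which proves the claim.

The work in $V(I,S)$ was placed at $I$ itself, or was removed from the pool, or remains in the pool. Therefore
\begin{align*}
 V(I,S)&\le(C+40)|I|+C|I|+\sum_{c=1}^B V(I_c,S_c) &&\text{(by Lemma~\ref{lem:auction})}\\
 &\le\Big(A+\frac1B\sum_{c=1}^B f(|S_c|)\Big)|I| &&\text{(by induction)}\\
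 &\le\big(A+f(|S|/B)\big)\,|I| &&\text{(by concavity and the claim)}\\
 &\le f(|S|)\cdot|I| &&\text{(by \eqref{eq:f})}. \qedhere
\end{align*}
\end{proof}

Thus the attempts of one class, placed on one machine with cells contained in a cell $I$, have total size at
most $\sigma|I|$. The number of classes is not bounded in terms of $k$, and this is why the algorithm has a
test. Let $X$ be the total value of the cancelled attempts, and let $W$ be the total value of the successful ones.

\begin{lemma}\label{lem:cancel}
$X\le\eta W$.
\end{lemma}

\begin{proof}
Fix a simulated processor, and consider only its attempts. Let $V_q$ be the total size of those of class $q$.
Among the cells of the cancelled attempts of class $q$, consider the maximal ones. They are disjoint. Let $Q$ be
one of them.

Throughout $Q$, an attempt of class $q$ with cell $Q$ is available and unfinished. So the processor is always
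running either a higher class, or an attempt of class $q$ whose cell is contained in $Q$. By
Lemma~\ref{lem:load}, attempts of the second kind have total size at most $\sigma|Q|$. The processor has speed
$2\sigma$, so it does at least $\sigma|Q|$ work on higher classes during $Q$. This is at least the total size
of the cancelled attempts of class $q$ with cells contained in $Q$. Summing over the maximal cells, the
cancelled attempts of class $q$ have total size at most $V_{q+2}+V_{q+4}+\cdots$.

By \eqref{eq:range}, an attempt of class $q$ has $D^qp_a\le\pi_a\le D^{q+1}p_a/\eta$. The cancelled value on this
processor is thus at most
\[
 \sum_q\frac{D^{q+1}}{\eta}\sum_{t\ge1}V_{q+2t}
 \ \le\ \frac1\eta\Big(\sum_{t\ge1}D^{1-2t}\Big)\sum_qD^qV_q
 \ \le\ 2\eta^2\sum_qD^qV_q .
\]
The last sum is at most the total value of the attempts of this processor. Summing over all processors gives
$X\le2\eta^2(X+W)$, and the lemma follows because $\eta\le1/16$.
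\end{proof}

For the execution step we use the following classical fact~\cite{Hor74}. On one machine of speed $s$, Earliest
Deadline First meets all deadlines provided that, for every interval $J$, the jobs whose windows from arrival to
deadline lie in $J$ have total size at most $s|J|$.

\begin{lemma}\label{lem:execute}
If the successful attempt of $j$ is at the cell $Q$, then $F_j\le5|Q|$.
\end{lemma}

\begin{proof}
Fix a machine. For every cell $I$, its successful attempts with cells contained in $I$ were finished during $I$ by
two processors of speed $2\sigma$. So they have total size at most $4\sigma|I|$.

Now take an interval $J=[u,v]$ and the jobs sent to this machine whose windows lie in $J$. The window of such a job
directly follows the cell of its successful attempt and has the same length. These cells therefore lie in
$[u-|J|,v]$, and the maximal ones have total length at most $2|J|$. The jobs thus have total size at most
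$8\sigma|J|$. So all deadlines are met, and \eqref{eq:time} gives $F_j\le5|Q|$.
\end{proof}

It remains to compare with the optimum. For this we put a price on each machine at each time.

\begin{quote}
{\bf Prices $\lambda_i(t)$.}
For a cell $Q$ that starts at time $u$, let $Q^+=[u-3|Q|,\ u+20|Q|]$. Let $\lambda_i(t)$ be the largest $b$ such that
an offer $(i,b)$ was refused at a cell $Q$ with $t\in Q^+$. If there is no such offer, let $\lambda_i(t)=0$.
Let $\Lambda=\sum_i\int_{-\infty}^{\infty}\lambda_i(t)\,dt$.
\end{quote}

Let $P=\sum_a b_ap_a$ be the total payment of all placed attempts.

\begin{lemma}\label{lem:price}
$\Lambda\le P/16$.
\end{lemma}

\begin{proof}
Fix a machine $i$ and a number $\theta>0$. Let $V_{\ge\theta}$ be the total size of the attempts placed on $i$ with bids at
least $\theta$. For each refused offer $(i,b)$ with $b\ge\theta$, at a cell $Q$, take the interval $J=[u,v)$ given by
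Lemma~\ref{lem:auction}. It is $\theta$-overloaded on $i$. In both cases of that lemma,
$Q^+\subseteq[u-3|J|,\ v+20|J|]$.

Let $U$ be the union of these finitely many intervals $J$. Extend each component of $U$ by $3$ times its length to the
left and $20$ times its length to the right. The result covers the set $\{t:\lambda_i(t)\ge\theta\}$, so this set has
measure at most $24|U|$.

Take a minimal subfamily of the intervals $J$ with union $U$. No point lies in three of its members, so the cell of an
attempt is contained in at most two. Every member is $\theta$-overloaded, and hence $C|U|\le2V_{\ge\theta}$. It follows that
\[
 \int\lambda_i(t)\,dt=\int_0^\infty\big|\{t:\lambda_i(t)\ge\theta\}\big|\,d\theta
 \le\frac{48}{C}\int_0^\infty V_{\ge\theta}\,d\theta
 =\frac1{16}\sum_{a\text{ placed on }i}b_ap_a .
\]
We sum this over the machines.
\end{proof}

Fix any schedule of speed $1$, and call it the \emph{reference schedule}. Let $F_j^*$ be its flow times. Let $T_{ij}$ be the set
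of times at which it runs $j$ on machine $i$, and let $\kappa_j=\sum_i\int_{T_{ij}}\lambda_i(t)\,dt$. A machine runs one job at a time, so
\begin{equation}\label{eq:kappa}
 \sum_j\kappa_j\le\Lambda .
\end{equation}
For an attempt $a$, let $y_a=b_ap_a$ if $a$ is placed, and let $y_a=\pi_a$ otherwise.

\begin{lemma}\label{lem:charge}
If an attempt $a$ of job $j$ has $y_a\ge\pi_a^-/8$, then $y_a\le g_j(F_j^*)+4\kappa_j$. In particular, this holds for every attempt
that is not placed.
\end{lemma}

\begin{proof}
Let $Q$ be the cell of $a$. If $F_j^*>20|Q|$, then $y_a\le\pi_a\le g_j(F_j^*)$.

Suppose that $F_j^*\le20|Q|$. By \eqref{eq:time}, every $T_{ij}$ is contained in $Q^+$. Let $E$ be the set of machines with
$p_{ij}\le40|Q|$. In time $20|Q|$ the other machines can complete at most half of $j$, so
$\sum_{i\in E}|T_{ij}|/p_{ij}\ge1/2$.

For $i\in E$, let $\beta_i$ be the power of two with $y_a/2\le\beta_ip_{ij}<y_a$. Since $\pi_a^-/16\le y_a/2$ and $y_a\le\pi_a$, the pair
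$(i,\beta_i)$ is an offer of $a$. This offer was refused. Indeed, if $a$ is not placed then all its offers were refused, and if $a$ is
placed then all its offers with payment less than $y_a$ were refused. So $\lambda_i(t)\ge\beta_i$ on $Q^+$, and
\[
 \kappa_j\ge\sum_{i\in E}\beta_i|T_{ij}|\ge\frac{y_a}{2}\sum_{i\in E}\frac{|T_{ij}|}{p_{ij}}\ge\frac{y_a}{4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi$ be the sum of $\pi_a^-$ over the successful attempts. By Lemma~\ref{lem:execute},
$\sum_jg_j(4F_j/B)\le\Pi$. Since $W\le B^k\Pi$, Lemma~\ref{lem:cancel} gives $X\le\Pi/16$. Let
\[
 G=\sum_jg_j(F_j^*)\qquad\text{and}\qquad Z=G+4\Lambda+X+\Pi/8 .
\]

We first show that $\Pi\le Z$. The successful attempt $a$ of a job $j$ is not its first, and $\pi_a^-$ is the value of the attempt
just before it. If that attempt was cancelled, its value is counted in $X$. Otherwise it was not placed, and its value is at most
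$g_j(F_j^*)+4\kappa_j$ by Lemma~\ref{lem:charge}. With \eqref{eq:kappa}, we get $\Pi\le G+4\Lambda+X\le Z$.

We next show that $P\le Z$. The cancelled attempts pay at most $X$ in total. By Lemma~\ref{lem:charge}, the successful attempt $a$ of
$j$ pays at most $g_j(F_j^*)+4\kappa_j+\pi_a^-/8$. Summing gives $P\le Z$.

Lemma~\ref{lem:price} now gives $4\Lambda\le Z/4$, and hence
\[
 Z\le G+\frac Z4+\frac Z{16}+\frac Z8\le G+\frac Z2 .
\]
By Lemma~\ref{lem:finite}, $Z$ is finite. So $\Pi\le Z\le2G$. The reference schedule was arbitrary, which proves the theorem.
\end{proof}

We draw two consequences. The first is for flow time norms.

\begin{corollary}\label{cor:norm}
For the $\ell_k$-norm of weighted flow time on unrelated machines, $\SH(2)$ is $O(\log k)$-speed $1$-competitive. For every $s\ge160A$,
there is an $s$-speed $k^{32A/s}$-competitive algorithm.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $g_j(x)=w_jx^k$ and take $k$-th roots. The ratio is at most $2^{1/k}B/4\le B/2$. This gives the first claim.
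For the second, let $B$ be the least power of two greater than $k^{32A/s}$. Then $B/2\le k^{32A/s}$, and the speed is at most $80A+s/2\le s$.
\end{proof}

The second removes the degree bound.

\begin{theorem}\label{thm:general}
For arbitrary positive nondecreasing costs on unrelated machines, there is an $O(\log n)$-speed $2$-competitive algorithm.
\end{theorem}

\begin{proof}
Run $\SH(2)$ without the test, so that every placed attempt succeeds, and let the real machines have speed $2f(n)$.
Every job is eventually placed, as in Lemma~\ref{lem:finite}. It is placed only once, so at most $n$ different bids are accepted. By
Lemma~\ref{lem:load}, the attempts placed on a machine with cells contained in a cell $I$ have total size at most $f(n)|I|$. The proof of
Lemma~\ref{lem:execute} then applies with $f(n)$ in place of $4\sigma$. The proof of Theorem~\ref{thm:main} used the degree only to
bound $X$, and now $X=0$.
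\end{proof}

Costs that may be zero, such as weighted tardiness, can be handled by adding $\epsilon2^{-j}$ to the cost function of the $j$-th job.
The algorithm of Theorem~\ref{thm:general} then has cost at most $2\,\OPT+2\epsilon$, for any chosen $\epsilon>0$, at the same speed.

\section{Lower Bounds}
\label{sec:lower}

We now show that the speeds above are optimal up to constant factors, and so is the exponent in Corollary~\ref{cor:norm}.
The bounds hold for randomized algorithms that may migrate jobs. We start with a lemma for the $\ell_k$-norm.
It uses only unit weights, and each job has the same size on all machines that can run it.

\begin{lemma}\label{lem:lower}
Let $h\ge2$ be an integer, let $0<\delta<1$, and let $k\ge(9/\delta)^{2(h-1)}$. Every online algorithm with speed at most $(1-\delta)h$ has
competitive ratio $\Omega(\delta^6k^{1/(h-1)})$ for the $\ell_k$-norm of flow time. The implied constant is absolute.
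\end{lemma}

\begin{proof}
Let $d=\ceil{8/\delta}\le9/\delta$. Let $R$ be the largest multiple of $d^2$ that is at most $k^{1/(h-1)}$. Then $R\ge k^{1/(h-1)}/2$.

Take a complete $R$-ary tree with depths $0,\dots,h-1$. It has $N\le2R^{h-1}\le2k$ nodes. The root has the interval $[0,1)$. The interval
$I_v$ of each node $v$ is divided into $R$ equal \emph{slots}, which are the intervals of its children if it has any. The slots are grouped
into $R/d$ \emph{rounds} of $d$ consecutive slots. We say that $u$ \emph{precedes} $v$ if $I_u$ ends no later than $I_v$ starts. In
post-order, the nodes before $v$ are those that precede $v$ and the proper descendants of $v$.

The machines are the vectors in $\{1,\dots,d\}^N$, with one coordinate for each node. We choose one machine $z$ uniformly at random.
A \emph{$v$-line} is a set of $d$ machines that differ only in coordinate $v$. It is \emph{live} if its machines agree with $z$ at every node
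that precedes $v$. For a node $v$ of depth $t$, at the start of each round of $I_v$ we release one \emph{batch} for each live $v$-line.
The batch has $(d-1)^2R^{kt}$ jobs, each of size $R^{-kt}|I_v|/R$, which can run only on the machines of that line. So a batch can be completed
by $d-1$ machines in $d-1$ slots. The number $M$ of batches does not depend on $z$, and
\[
 dM\le NRd^{N-1}\le2k^2d^{2k-1}\le d^{3k}.
\]

We first show that a schedule of speed $1$ can complete every batch within its round. For a machine $x\ne z$, let $u(x)$ be the first node
in post-order at which $x$ differs from $z$. Consider a live $v$-line. If its machines agree with $z$ at all proper descendants of $v$, then
$d-1$ of them have $u(x)=v$. We run its batches on those machines. Otherwise all its machines have the same node $u=u(x)$, which is a proper
descendant of $v$. We then use any $d-1$ of its machines, and in each round we use $d-1$ slots that do not contain $I_u$.

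In this schedule a machine $x$ works for a node $v$ only if $v$ is $u(x)$ or an ancestor of $u(x)$, and it lies on just one $v$-line. For a
proper ancestor $v$, it works during $I_v$ but outside the interval of the child of $v$ that leads to $u(x)$. These sets of times are disjoint for
different $v$, and they are disjoint from $I_{u(x)}$. So the schedule is feasible. Each batch adds at most
$(d-1)^2R^{kt}(dR^{-t-1})^k=(d-1)^2(d/R)^k$ to the sum of $k$-th powers of the flow times. The optimal norm is therefore at most
\[
 U=\big(M(d-1)^2\big)^{1/k}\,d/R .
\]

Now consider the online algorithm. Call a batch of $v$ \emph{late} if more than a fraction $1/d$ of its jobs have flow time greater than
$|I_v|/d$. A late batch adds at least $(d-1)^2d^{-k-1}$ to the sum of $k$-th powers. It thus makes the norm at least
\[
 U\cdot\frac{R}{d^2}\,(dM)^{-1/k}\ \ge\ U\cdot\frac{R}{d^5}.
\]

Let $\rho$ be the probability that no batch is late. The $v$-line through $z$ is live. Let $Z_v$ be the work that the algorithm does during $I_v$
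on the batches of this line, and let $Y_v$ be the part of this work done on machine $z$. Suppose that no batch is late. Then, for each of the first
$(1-1/d)R/d$ rounds, at least a fraction $1-1/d$ of the batch is completed within $I_v$. In this case
\[
 Z_v\ge\Big(1-\frac1d\Big)^2\cdot\frac Rd\cdot(d-1)^2\frac{|I_v|}{R}
 =\Big(1-\frac1d\Big)^4d\,|I_v|\ge\Big(1-\frac\delta2\Big)d\,|I_v| .
\]

The jobs released before the end of $I_v$ do not depend on $z_v$, and neither does the $v$-line through $z$. Condition on the random choices of the
algorithm and on all other coordinates of $z$. The schedule during $I_v$ is then fixed, and $z$ is uniform among the $d$ machines of its line.
Hence $\mathbb{E}[Y_v]=\mathbb{E}[Z_v]/d\ge\rho(1-\delta/2)|I_v|$.

Machine $z$ does at most $(1-\delta)h$ work during $[0,1)$, and $\sum_v|I_v|=h$. So $\rho(1-\delta/2)\le1-\delta$, which gives $\rho\le1-\delta/2$.
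The expected norm of the algorithm is therefore at least $(\delta/2)UR/d^5$, and this holds for some fixed $z$. The ratio on that instance is at least
$\delta R/(2d^5)=\Omega(\delta^6k^{1/(h-1)})$.
\end{proof}

Two choices of the parameters give the following.

\begin{theorem}\label{thm:lowernorm}
Consider the $\ell_k$-norm of flow time on unrelated machines. For each fixed $s\ge1$, every $s$-speed algorithm has competitive ratio
$\Omega(k^{1/\floor{s}})$ as $k\to\infty$. Moreover, for all $s,c\ge1$, an $s$-speed $c$-competitive algorithm has
$s=\Omega(\log k/\log(2c))$.
\end{theorem}

\begin{proof}
For the first claim, use Lemma~\ref{lem:lower} with $h=\floor{s}+1$ and $\delta=1-s/h$. For the second, take $h=\ceil{2s}$ and $\delta=1/2$, so that
$h-1<2s$. Either $k<18^{4s}$, or the lemma applies and gives $k^{1/(2s)}=O(c)$. In both cases $\log k=O(s\log(2c))$.
\end{proof}

When the costs depend on the job, one machine is enough for a lower bound.

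\begin{theorem}\label{thm:lowerone}
Let $s\ge1$ and $N=2^{\floor{4s}+1}-1$. On one machine, with at most $N$ jobs and convex costs of degree $k$, every $s$-speed algorithm has
competitive ratio at least $(3/2)^{(k-1)/N}/(2N^4)$.

Consequently, the ratio for costs of degree $k$ is $2^{\Omega(\sqrt k)}$ as $k\to\infty$ if $s\le\frac18\log_2k$. For arbitrary costs on at most $n$ jobs,
the ratio is unbounded if $s\le\frac14(\log_2n-1)$.
\end{theorem}

\begin{proof}
Let $h=\floor{4s}+1$ and $\Gamma=(3/2)^{(k-1)/N}$. Take the binary tree of the dyadic subintervals of $[0,1)$ with depths $0,\dots,h-1$, and number its nodes
$1,\dots,N$ in post-order. For each node $v$, with interval $I_v$, there is a job of size $|I_v|/4$ that is released at the start of $I_v$. Its cost function is
\[
 g_v(F)=\varphi_v(2F/|I_v|),\qquad\text{where}\qquad \varphi_v(x)=\int_0^x\min\{ky^{k-1},\ \Gamma^v\}\,dy .
\]
The integrand is nondecreasing, and it grows by a factor of at most $2^{k-1}$ when $y$ doubles. So $g_v$ is convex and has degree $k$. We have
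$\varphi_v(1)\le1$ and $\varphi_v(x)\le\Gamma^vx$. The integrand equals $\Gamma^v$ for $y\ge3/2$, so $\varphi_v(2)\ge\Gamma^v/2$.

The jobs have total size $h/4>s$, so the algorithm cannot complete all of them by time $1$. Hence there is a node $v$ whose job is unfinished at the end of
$I_v$ with probability at least $1/N$. Our instance consists of the jobs released before the end of $I_v$. The algorithm behaves in the same way until that
time, so its expected cost is at least $\Gamma^v/(2N)$.

Every job of this instance either lies on the path from the root to $v$, or has a number less than $v$. Consider the schedule of speed $1$ that gives priority to
the jobs on the path, smallest first, and runs the other jobs whenever none of these is waiting. The sizes on the path decrease by factors of two. So a job $u$
on the path has flow time at most $|I_u|/2$, and cost at most $1$. Every other job $u$ is completed by time $1+h/4$. It has
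$2F_u/|I_u|\le2^h(1+h/4)\le N^2$, and cost at most $N^2\Gamma^{v-1}$. Thus $\OPT\le N^3\Gamma^{v-1}$, and the ratio is at least $\Gamma/(2N^4)$.

Finally, if $s\le\frac18\log_2k$ then $N<2\sqrt k$. If $s\le\frac14(\log_2n-1)$ then $N\le n$, and we let $k$ tend to infinity.
\end{proof}

\section{Conclusion}

Speed $\Theta(\log k)$ is necessary and sufficient for a constant competitive ratio, both for job-dependent costs of degree $k$ and for the $\ell_k$-norm of
flow time on unrelated machines. Without a bound on the degree, the speed is $\Theta(\log n)$.

Our constants are large, so Corollary~\ref{cor:norm} improves on the ratio $O(k)$ only at large constant speeds. By Theorem~\ref{thm:lowernorm}, no speed below
$2$ gives a ratio $o(k)$. We do not know whether speed $2+\epsilon$ does, or more generally whether $1/\floor{s}$ is the correct exponent.

Our algorithm uses the size of a job from the moment it is released, and it needs the cost of a job to be independent of its machine. It remains open in which
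machine environments logarithmic speed suffices when either assumption is dropped.

\end{document}
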